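\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{qst*}{Question}

\renewcommand{\phi}{\varphi}
\newcommand{\m}{^{-1}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\inc}{\subset}
\newcommand{\gp}[1]{\langle #1\rangle}

\begin{document}

\title{Rank of hyperbolic mapping tori of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\phi$ be an atoroidal automorphism of a free group $F$ of finite rank, and let $G=F\rtimes_\phi\Z$. If $\phi$ is fully irreducible, the rank of $G$ is computable, and so is the least number of $\phi$-orbits generating $F$. Without irreducibility, one can decide whether $G$ has rank 2, whether some $\phi$-orbit generates $F$, and whether a given one does. This answers two questions of Levitt and Metaftsis whenever $G$ is hyperbolic.
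\end{abstract}

\section{Introduction}

The rank problem asks for an algorithm finding the smallest number $rk(G)$ of generators of a group $G$. It is unsolvable for hyperbolic groups, where one cannot even recognize the groups of rank 2 \cite{BMS}. Kapovich and Weidmann solved it for torsion-free hyperbolic groups which are locally quasiconvex \cite{KW1} or Kleinian \cite{KW2}. The second class contains the mapping tori of pseudo-Anosov homeomorphisms of closed surfaces.

This paper is about mapping tori $G=F\rtimes_\phi\Z$ with $F$ free of finite rank. The rank of $G$ is computable when $\phi$ has finite order in $Out(F)$ \cite{Le}. The case of infinite order motivated Levitt and Metaftsis \cite{LM}, who replaced $F$ by $\Z^d$ and decided when the rank is 2. For free groups they left the following open.

\begin{qst*}
Is the rank of $F\rtimes_\phi\Z$ computable from $\phi$? Can one at least tell whether some $\phi$-orbit generates $F$, or whether a given one does?
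\end{qst*}

Recall that $\phi$ is \emph{atoroidal} if no non-trivial conjugacy class is periodic; this is equivalent to hyperbolicity of $G$ \cite{Br}. It is \emph{fully irreducible} if no proper non-trivial free factor has a periodic conjugacy class. A random automorphism has both properties when $rk(F)\ge3$ \cite{Ri}. Our main result is:

\begin{thm}\label{main}
There is an algorithm which, given a fully irreducible atoroidal $\phi\in Aut(F)$, computes the rank of $G=F\rtimes_\phi\Z$. It also computes the least number of $\phi$-orbits which generate $F$.
\end{thm}

For such $\phi$, Dowdall and Taylor \cite{DT}, extending work of Souto \cite{So}, showed that $G_n=F\rtimes_{\phi^n}\Z$ has rank $rk(F)+1$ for $n$ large. This does not determine the rank of $G$ itself.

For a single orbit we do not need irreducibility.

\begin{thm}\label{two}
Given an atoroidal $\phi\in Aut(F)$ and $a\in F$, one can decide:
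\begin{enumerate}
\item whether the $\phi$-orbit of $a$ generates $F$;
\item whether some $\phi$-orbit generates $F$;
\item whether $G=F\rtimes_\phi\Z$ has rank 2.
\end{enumerate}
\end{thm}

The results of \cite{LM} on Nielsen equivalence and on powers have the following counterpart. Finiteness follows from \cite{De}, and the point here is computability.

\begin{cor}\label{powers}
Given an atoroidal $\phi$, one can compute a finite set of generating pairs of $G$ meeting every Nielsen class of such pairs, and the finite set of all $n\ge1$ such that $G_n$ has rank 2.
\end{cor}

We follow the strategy of \cite{KW1,KW2}, which builds $G$ from smaller subgroups by a geometric version of Nielsen's method. The difficulty comes from subgroups which are not quasiconvex. In the Kleinian case these are virtual fibers, by tameness and Canary's covering theorem, and the induction stops as soon as one appears. In our case a finite index subgroup of $G$ may be a strictly ascending HNN extension of a finitely generated group $B$ (a \emph{semi-fiber}), and the induction has to continue through subgroups containing $B$.

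Sections \ref{hull} and \ref{ends} set up the tools. For $\phi$ fully irreducible, the convex core of a finitely generated subgroup consists of a finite part and finitely many periodic ends, and these can be found. This is related to the subgroup tameness conjecture and to the membership problem discussed in \cite{Li}, but we do not claim that a non-quasiconvex subgroup is itself a fiber or a semi-fiber. Periodic ends give infinitely many choices at each step of Nielsen's method. Section \ref{comput} deals with these choices and proves Theorem \ref{main}. Theorem \ref{two} is proved in Section \ref{pairs}, by making effective the dichotomy of \cite{ABKV}: a two-generator subgroup of $G$ is free or is a sub-mapping torus.

The Question is not settled here for automorphisms with periodic conjugacy classes, and for reducible $\phi$ we only recognize rank 2. Our algorithms rely on enumeration, and we have no bound on their complexity.

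\section{Generalities}

From now on $F$ is non-abelian, $\phi$ is atoroidal, and $G=\gp{F,t\mid tat\m=\phi(a)}$. This group is torsion-free, non-cyclic and freely indecomposable. The \emph{height} of $at^n$, for $a\in F$, is $n$. The subgroup $\gp{a_1,\dots,a_k,t}$, with $a_i\in F$, meets $F$ in the subgroup generated by the $\phi$-orbits of the $a_i$ \cite[Lemma 2.1]{LM}.

Fix a basis of $F$, and let $T$ be its Cayley tree. Adding $t$ gives a generating set of $G$, with word metric $d$. The group $G$ acts on $F$ by conjugation, hence on $\partial F$. We use the following facts.

\begin{enumerate}[(F1)]
\item $G$ is hyperbolic, and some power $\psi$ of $\phi$ satisfies $\max(|\psi(a)|,|\psi\m(a)|)\ge3|a|$ for all $a\in F$, lengths being measured in $F$ \cite{Br}. We fix an integer $\delta\ge1$ such that triangles in the Cayley graph of $G$ are $\delta$-slim. One can compute such a $\delta$.
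\item The inclusion of $F$ extends to a continuous $G$-equivariant map $\iota:\partial F\to\partial G$ \cite{Mi1}.
\item If $\phi$ is fully irreducible, finitely generated subgroups of infinite index in $F$ are quasiconvex in $G$ (\cite{Mi2}, see also \cite{KL}). An infinite quasiconvex subgroup has finite index in its normalizer. So in this case a non-trivial finitely generated subgroup of $F$ normalized by an element of non-zero height has finite index in $F$.
\end{enumerate}

An \emph{atom} is a non-trivial finitely generated subgroup $A\inc F$, equal to its commensurator in $F$, such that some element of non-zero height normalizes $A$ and acts on it fully irreducibly. The normalizer $G_A$ of $A$ in $G$ is then the mapping torus of a fully irreducible atoroidal automorphism of $A$. If $\phi$ is fully irreducible, the only atom is $F$, by (F3).

\begin{lem}\label{atom}
\begin{enumerate}
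\item Let $N\inc F$ be non-trivial, finitely generated, and normalized by an element $g$ of non-zero height. Then $\gp{N,g}$ contains a finite index subgroup of $G_A$ for some atom $A$.
\item If $A$ is an atom, there is a decomposition $F=A_1*\dots*A_n*F_0$, with $A_1=A$, such that the $G$-conjugates of $A$ are exactly the $F$-conjugates of the $A_i$.
\end{enumerate}
\end{lem}

\begin{proof}
We start with a remark. Let $N_1,N_2\inc F$ be finitely generated and normalized by elements $g_1,g_2$ of non-zero height, with $g_1$ acting fully irreducibly on $N_1$. If $N_1\cap N_2\ne1$, then $N_1\cap N_2$ has finite index in $N_1$. Indeed, taking powers, assume that the heights are equal. The map $u\mapsto g_1ug_2\m$ permutes the finitely many double cosets $N_1uN_2\inc F$ such that $N_1\cap uN_2u\m\neq1$. So $N_1g_1^j\cap N_2g_2^j$ is non-empty for some $j>0$. Its elements normalize $N_1\cap N_2$, and we apply (F3) in $\gp{N_1,g_1}$.

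For 1, choose a non-trivial free factor $A'$ of $N$ whose conjugacy class is $g$-periodic, of minimal rank. Some $g'\in\gp{N,g}$ of non-zero height normalizes $A'$, and it acts fully irreducibly. The commensurator $A$ of $A'$ in $F$ contains $A'$ with finite index and is normalized by $g'$. By the remark, $A$ has no proper non-trivial periodic free factor. So $A$ is an atom, and $\gp{A',g'}$ has finite index in $G_A$.

For 2, the remark shows that distinct $G$-conjugates of $A$ intersect trivially. They fall into finitely many $F$-conjugacy classes, so $F$ is hyperbolic relative to this family. Consider the Grushko decomposition of $F$ relative to the family, and a factor $F'$ containing one of its members. Let $\mathcal P$ be the induced family in $F'$. The conjugacy class of $F'$ is periodic, so $Out(F';\mathcal P)$ contains an atoroidal element.

By \cite[Section 4]{GL}, $F'$ has a canonical splitting with infinite edge groups, whose vertex groups are elementary, quadratically hanging, or rigid, and a finite index subgroup of $Out(F';\mathcal P)$ acts by conjugation on each edge group and each rigid vertex group. Thus there is no edge, and $F'$ is not rigid. It is not quadratically hanging since atoms are not cyclic. So $F'$ is elementary, which means $F'\in\mathcal P$.
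\end{proof}

We now recall Nielsen's method. If $U\inc G$ is a non-trivial subgroup, consider its limit set, together with the points of the Cayley graph moved at most $100\delta$ by some non-trivial element of $U$. Let $\X(U)$ be the union of all geodesics joining two such points. Consider tuples $(U_1,\dots,U_m;x_1,\dots,x_r)$ of non-trivial subgroups and elements. A \emph{move} conjugates one $U_j$, or multiplies one $x_j$ on either side, by an element of the group generated by the other entries.

\begin{thm}[{Kapovich-Weidmann \cite[Theorem 2.4]{KW1}, see also \cite{KW2}}]\label{kw}
There is a constant $\kappa$, computable from $\delta$ and $m+r$, with the following property. Suppose that the map $U_1*\dots*U_m*F_r\to G$ defined by a tuple is not injective, where $F_r$ is free of rank $r$. Then after finitely many moves one of the following holds:
\begin{enumerate}[(I)]
\item $d(\X(U_j),\X(U_k))\le\kappa$ for some $j\ne k$;
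\item $d(\X(U_j),x_k\X(U_j))\le\kappa$ for some $j,k$;
\item some $x_k$ is conjugate to an element of length at most $\kappa$.
\end{enumerate}
\end{thm}

\begin{lem}\label{near}
If $C\inc G$ is $\rho$-quasiconvex and contains $U$, then $\X(U)$ lies in a neighborhood of $C$ whose radius is computable from $\rho$ and $\phi$.
\end{lem}

\begin{proof}
Suppose that $h\in U\setminus\{1\}$ moves a vertex $v$ at most $100\delta+2$. Then $c=v\m hv$ belongs to a known finite set of elements of infinite order, so $n\mapsto vc^n=h^nv$ is a quasigeodesic with computable constants. Hence $v$ is within a computable distance of $[h^{-n},h^n]$ for $n$ large, and therefore of $C$. Limit points of $U$ are limits of points of $C$. The lemma follows from slimness of quadrilaterals.
\end{proof}

\section{Convex hulls}\label{hull}

Let $H\inc G$ be finitely generated. Let $Q\inc H\backslash G$ be the set of cosets $Hg$ such that $g$ lies on a geodesic between two points of $H$. It is finite if and only if $H$ is quasiconvex.

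Given a subgroup $V\inc G$, say that $\Omega\inc H\backslash G$ is \emph{$V$-narrow} if there are finite sets $\Omega_n\inc H\backslash G$ such that each point of $\Omega$ lies in $\Omega_n$ for $n$ large, and $|\Omega_nv\setminus\Omega_n|$ is bounded in $n$ for each $v\in V$. It suffices to check the last condition on generators of $V$. Finite sets are narrow, and so are subsets and finite unions of $V$-narrow sets. If $\Omega$ is $V$-narrow, then $\Omega g$ is $g\m Vg$-narrow. Moreover $\Omega$ is $V'$-narrow if $V$ has finite index in $V'$: use the sets $\Omega_nR$, with $R\ni1$ a transversal for $V\backslash V'$.

\begin{thm}\label{narrow}
If $H\not\inc F$, then $Q$ is a finite union of sets, each of which is $G_A$-narrow for some atom $A$.
\end{thm}

Segments and lines in $T$ are oriented. A line is a pair of distinct points of $\partial F$, so $G$ acts on lines. We write $[\tau]$ for the set of lines containing a segment $\tau$. A \emph{fork} over $\tau$ is a subtree consisting of a segment containing $\tau$ and two further edges at each of its endpoints. The minimal subtree of a non-trivial subgroup $N\inc F$ is denoted by $T_N$. The theorem rests on the next two statements.

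\begin{lem}\label{self}
For every line $\ell$ there are a segment $\tau$, an element $g\in G$ with $g\ell\in[\tau]$, and a finite set $P\inc G$ of elements of the same non-zero height, such that $p[\tau]\inc[\tau]$ for $p\in P$, and $\gp P$ contains a finite index subgroup of $G_A$ for some atom $A$.
\end{lem}

\begin{prop}\label{key}
Suppose that $t\in H$ and $N=H\cap F\ne1$. Let $\tau,P$ be as in Lemma \ref{self}, and let $\theta$ be a fork over $\tau$. Then $\Omega_\theta=\{Hv\mid v\in F,\ v\theta\inc T_N\}$ is $\gp P$-narrow.
\end{prop}

\begin{proof}[Proof of the theorem from the lemma and the proposition]
Cyclic subgroups are quasiconvex, so assume that $N=H\cap F$ is non-trivial. The finite index subgroup $HF$ is the mapping torus of an atoroidal automorphism induced by an element of $H$. We apply both statements in this group. Let $Q'$ be the set of cosets $Hv$, with $v\in F$ within distance $[G:HF]$ of a geodesic between points of $H$. Finitely many right translates of $Q'$ cover $Q$, so it suffices to treat $Q'$.

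The limit set $\Lambda\inc\partial F$ of $N$ is $H$-invariant. Let $\mathcal Z$ be the compact set of all Hausdorff limits of sequences $v_n\m\Lambda$, where the $Hv_n$ are distinct elements of $Q'$. We claim that every $Z=\lim v_n\m\Lambda$ in $\mathcal Z$ is uncountable.

Choose $h_n,h'_n\in H$ with $v_n$ boundedly close to $[h_n,h_n']$. Since $H$ is finitely generated, we can join $h_n$ to $h_n'$ by a path $\gamma_n$ in a fixed neighborhood of $H$. Since $d(v_n,H)\to\infty$, a subsequence of $v_n\m\gamma_n$ converges to a connected compact subset of $\partial G$. The endpoints have distinct limits, so this set is uncountable. Each of its points $\zeta$ is the limit of a sequence $v_n\m k_n$ with $k_n\in H$. Fix $a\ne1$ in $N$. The point $v_n\m k_n$ is boundedly close to a geodesic joining the two points $\iota(v_n\m k_na^{\pm\infty})$, so one of these subconverges to $\zeta$. As $k_na^{\pm\infty}\in\Lambda$, we get $\zeta\in\iota(Z)$ by (F2). This proves the claim.

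Apply Lemma \ref{self} to a line joining two accumulation points of $Z$. The convex hull of $gZ$ in $T$ then contains a fork $\theta$ over $\tau$. This is an open condition on $Z$. If $v\m\Lambda$ satisfies it, then $Hv\in\Omega_\theta\, g$. By compactness of $\mathcal Z$, finitely many sets $\Omega_\theta\, g$ cover all but finitely many points of $Q'$. We conclude by Proposition \ref{key}.
\end{proof}

For $\psi\in Aut(F)$ and a segment $\sigma=[x,y]$, let $\psi_*\sigma$ be the intersection of the lines $\psi\ell$, for $\ell\in[\sigma]$. Writing $[\sigma]=U^-\times U^+$, it is the bridge between the convex hulls of $\psi U^-$ and $\psi U^+$ when $\sigma$ is long enough. By bounded cancellation \cite{Co}, its endpoints are then at bounded distance from $\psi(x)$ and $\psi(y)$, and $\psi[\sigma]\inc[\psi_*\sigma]$. For long enough segments the following properties are immediate. If $\sigma\inc\sigma'$, then $\psi_*\sigma\inc\psi_*\sigma'$, and a common endpoint of $\sigma,\sigma'$ gives a common endpoint of the images. If $\sigma'\inc\psi_*\sigma$, then $\psi_*\m\sigma'\inc\sigma$, where $\psi_*\m$ stands for $(\psi\m)_*$.

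The segment $\tau$ constructed below is a piece of an attracting lamination in the sense of \cite{BFH}, but we shall not need train tracks.

\begin{proof}[Proof of Lemma \ref{self}]
Take $\psi$ as in (F1). Fix $n$ so large that the above applies to $\psi^{\pm1}$ and segments $\sigma$ of length $\ge n$, that one of $\psi_*\sigma,\psi_*\m\sigma$ has length $\ge2|\sigma|$, and that sliding $\sigma$ by one edge moves the endpoints of $\psi_*^{\pm1}\sigma$ by at most $n$. Call a segment of length $n$ a \emph{block}, and call a block $\sigma$ \emph{expanding} if $|\psi_*\sigma|\ge2n$. Inverting $\psi$ if needed, we assume that $\ell$ contains an expanding block $\sigma_0$.

Let $\sigma$ be expanding. Every block of $\psi_*\sigma$ is expanding, because its image by $\psi_*\m$ lies in $\sigma$. For the same reason the length of $\psi_*^j\sigma$ at least doubles when $j$ increases by 1.

If all blocks of a segment $\alpha$ are expanding, every block of $\psi_*\alpha$ lies in the image of a block of $\alpha$. Indeed, the images of successive blocks have length $\ge2n$, their initial points advance by at most $n$, and the first and last ones contain the endpoints of $\psi_*\alpha$.

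Consider the finite directed graph whose vertices are the $F$-orbits of expanding blocks, with an arrow from $\sigma$ to each block of $\psi_*\sigma$. By the previous paragraph, the blocks of $\psi_*^j\sigma$ represent exactly the endpoints of the paths of length $j$ starting at $\sigma$. Choose $\tau$ accessible from $\sigma_0$, in a strongly connected component which no arrow leaves. Some $G$-translate of $\ell$ lies in $[\tau]$.

Let $m$ be a large multiple of the period of this component, and let $i,j$ range over positive multiples of $m$. For every block $\sigma$ of $\psi_*^{j-m}\tau$, the segment $\psi_*^m\sigma$ contains a translate of $\tau$. These segments have bounded length and cover $\psi_*^j\tau$. So translates of $\tau$ occur in $\psi_*^j\tau$ with gaps bounded independently of $j$. Let $s$ be the power of $t$ inducing $\psi$, and put
$$P_j=\{u\m s^j\mid u\in F,\ u\tau\inc\psi_*^j\tau\},\qquad N_j=\gp{P_jP_j\m}\inc F.$$
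Elements of $P_j$ map $[\tau]$ into itself, and $P_iP_j\inc P_{i+j}$. Hence $N_i\inc N_{i+j}$, and $pN_jp\m\inc N_{i+j}$ for $p\in P_i$.

The group $N_j$ is generated by the elements $u\m u'$ coming from consecutive translates of $\tau$. They have bounded length, so $N_j=N_{2j}\ne1$ for $j$ large. Then $pN_jp\m\inc N_j$ for $p\in P_j$. Equality holds because ascending chains of subgroups of bounded rank in $F$ are stationary. Take $P=P_j$ and apply Lemma \ref{atom}.
\end{proof}

For the proposition we need a variant of the tightening procedure of Feighn and Handel \cite{FH}.

\begin{lem}\label{tight}
Let $\psi\in Aut(F)$, and let $N\inc F$ be generated by $k$ orbits of $\psi$. Any finite subset of $N$ lies in a finitely generated $N'\inc N$ with the following properties.
\begin{enumerate}
\item $\psi(N')$ is contained in a group $N''=\gp{N',c_1,\dots,c_k}$ with $c_i\in N$.
\item The maps $N'v\mapsto N''v$ and $N'v\mapsto N''\psi(v)$ are both injective on the vertices of the based Stallings graph of $N'$.
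\end{enumerate}
\end{lem}

\begin{proof}
Long pieces of the $k$ orbits generate a group which contains the given set and satisfies 1. Among all such groups choose $N'$ whose Stallings graph $Y$ has fewest vertices. If $N'v_1,N'v_2$ are distinct vertices and $u=v_1v_2\m$, the graph of $\gp{N',u}$ has fewer vertices. If the second map identified these vertices, we would have $\psi(u)\in N''$, and $\gp{N',u}$ would satisfy 1, a contradiction.

Suppose that the first map is not injective. Attach loops labeled $c_1,\dots,c_k$ to $Y$, and fold until two vertices of $Y$ are identified for the first time. Let $u$ be the corresponding element. The first Betti number of the whole graph is at most $b_1(Y)+k$, and that of the image of $Y$ is $b_1(Y)+1$. So $N''$ is generated by $\gp{N',u}$ and $k-1$ elements. Adding $\psi(u)$ to these elements shows that $\gp{N',u}$ satisfies 1, again a contradiction.
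\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $j$ be the height of the elements of $P$, and now let $\psi=\phi^j$. The group $N$ is generated by finitely many $\psi$-orbits, say $k$. For $v\in F$ and $p=u\m t^j\in P$, call $w=\psi(v)u$ a \emph{child} of $v$. One has $Hw=Hvp\m$ and $\psi[v\tau]\inc[w\tau]$.

Fix a finite non-empty set of elements $v$ with $v\theta\inc T_N$. Choose $N',N''$ as in Lemma \ref{tight}, with all these $v\theta$ contained in $T'=T_{N'}$. Let $T''=T_{N''}$. Then $X'=N'\backslash T'$ is a subgraph of $X''=N''\backslash T''$, and $b_1(X'')\le b_1(X')+k$. If $v\tau\inc T'$, then $w\tau\inc T''$ for every child $w$.

An \emph{arc} of one of these graphs or trees is the closure of a component of the complement of the branch points. Say that a segment \emph{meets} an arc of $X'$ or $X''$ if its projection shares an edge with that arc. An arc of $X''$ is \emph{new} if it is not an arc of $X'$. At most $3k$ arcs are not contained in $X'$, and their endpoints create at most $12k$ new arcs inside $X'$. So there are at most $15k$ new arcs.

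Fix $L$ larger than the diameter of $\theta$, and such that $\psi_*\m\sigma$ contains an edge whenever $|\sigma|\ge L$. It does not depend on $N'$. An arc is \emph{long} if its length is at least $L$, and \emph{short} otherwise.

\smallskip
\emph{Claim. To each long arc $e$ of $X''$ one can associate an arc $e^-$ of $X'$ such that, if $v\tau\inc T'$ and $w\tau$ meets $e$ for some child $w$ of $v$, then $v\tau$ meets $e^-$.}
\smallskip

Lift $e$ to an arc $\sigma$ of $T''$, and fix an edge $\varepsilon$ of $\psi_*\m\sigma$, with origin $z$. Suppose that $w\tau$ shares an edge with $a\sigma$, where $a\in N''$. If $\ell\inc T'$ is any line containing $v\tau$, then $\psi\ell\inc T''$ contains all of $a\sigma$, so $\ell$ contains $\psi\m(a)\varepsilon$ (up to orientation). Hence this edge lies on an arc of $T'$ which shares an edge with $v\tau$. The second map of Lemma \ref{tight} sends its origin to $N''\psi(z)$. So its projection to $X'$ does not depend on $v,w,a$. Let $e^-$ be the arc containing this projection, or any arc if there is no such $v$. The claim is proved.

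Starting from each new arc $e$, form the sequence $e,e^-,e^{--},\dots$, continuing as long as the current term is long and the next one is an arc of $X''$. Let $\mathcal L$ and $\mathcal S$ be the sets of long and short arcs of $X''$ so obtained. Each sequence has at most one short term, so $|\mathcal S|\le15k$. If $e\in\mathcal L$, then $e^-$ is either the next term or a union of new arcs. In both cases it is a union of arcs in $\mathcal L\cup\mathcal S$.

Let $O$ be the finite set of cosets $N''v$ such that $v\tau$ lies in $T''$ and meets no arc of $\mathcal L$. It contains the cosets of the given elements $v$, since for these $v\tau$ only meets short arcs. At most $15kL|\tau|$ elements of $O$ are such that $v\tau$ meets an arc of $\mathcal S$. For any other element, $v\tau$ meets no new arc, so we may choose the representative $v$ with $v\tau\inc T'$. By the claim, the cosets of all children of $v$ belong to $O$.

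The image $\bar O$ of $O$ in $H\backslash G$ therefore satisfies $|\bar Op\m\setminus\bar O|\le15kL|\tau|$ for all $p\in P$. This bound does not depend on the finite set we started with.
\end{proof}

\section{Periodic ends}\label{ends}

In this section and the next, $\phi$ is fully irreducible. Let $H$ be finitely generated, and let $\Sigma$ be the Schreier graph with vertex set $H\backslash G$. A \emph{tube} for $H$ consists of a finitely generated subgroup $B\inc H$, an element $s\in G$, and a finite non-empty set $W\inc G$, such that:
\begin{itemize}
\item $sBs\m\inc B$, the group $\gp{B,s}$ has finite index in $G$, and there is a homomorphism $\chi:\gp{B,s}\to\Z$ with $\chi(B)=0$ and $\chi(s)=1$;
\item for each $w\in W$, and each generator or inverse generator $x$ of $G$, we are given a \emph{rule} $swx=bs^{e}w'$ with $b\in B$, $e\ge0$, $w'\in W$.
\end{itemize}
The kernel of $\chi$ is the increasing union of the groups $B^{(i)}=s^{-i}Bs^i$. The \emph{vertices} of the tube are the cosets $Hs^iw$, for $i\ge0$ and $w\in W$. For $i\ge1$ a rule gives $Hs^iwx=Hs^{i-1+e}w'$, so edges of $\Sigma$ can only leave the tube at level $i=0$.

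\begin{prop}\label{tubes}
There are finitely many tubes, with all their vertices distinct, which cover all but finitely many points of $Q$.
\end{prop}

\begin{proof}
The set $Q$ is $G$-narrow. If $H\not\inc F$, this is Theorem \ref{narrow}. If $H\inc F$, then by (F3) either $Q$ is finite, or $H$ has finite index in $F$ and we use the cosets of height between $-n$ and $n$. So we have finite sets $\Omega_n$, each with at most $c$ boundary edges in $\Sigma$. We may assume that they converge pointwise to a set $\Omega\supset Q$, which also has at most $c$ boundary edges.

Let $R$ be a ball around the base vertex containing these edges, as well as loops representing generators of $H$. Each infinite component of $\Omega\setminus R$ contains a boundary edge of $\Omega_n$ for $n$ large, so there are at most $c$ of them. Enlarge $R$ so that their number is maximal. Each of them is then a one-ended component $E$ of $\Sigma\setminus R$. It suffices to find a tube whose vertices are distinct and form a cofinite subset of $E$.

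For $n$ large, take the infinite component of $E\setminus\Omega_n$, and add to it all components of its complement other than the one containing $R$. The resulting set $E_n$ is cofinite in $E$ and has at most $c$ boundary edges. Both $E_n$ and its complement are connected, and the distance from $R$ to $E_n$ goes to infinity. Let $D_n$ be a component of the preimage of $E_n$ in the Cayley graph, and $B_n$ its stabilizer in $H$, so that $E_n=B_n\backslash D_n$.

We claim that there are finitely many pairs $(B_n,D_n)$ up to the action of $G$. The preimage of $\Sigma\setminus E_n$ is connected because $R$ carries $H$. So the complement of $D_n$ is connected. Call two boundary edges of $D_n$ adjacent if they lie on a common 2-cell of the Cayley complex of a fixed finite presentation. A connected component for this relation is a 1-cocycle mod 2, so it meets every loop an even number of times. Any two boundary edges lie on a loop containing no other one, so there is only one component.

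The group $B_n$ acts on the boundary edges with at most $c$ orbits. After a translation, a connected set $S$ of representatives lies in a ball of bounded radius around 1. The group $B_n$ is generated by the elements $b$ such that $bS$ is adjacent to $S$, and they have bounded length. Since $S$ and $B_n$ determine the boundary of $D_n$, the claim follows.

We thus find $n<m$, lifts $D_m\inc D_n$, and $s\in G$, such that $sD_n=D_m$, $sB_ns\m=B_m\inc B_n$, and all neighbors of $D_m$ lie in $D_n$. Write $B,D$ for $B_n,D_n$. The set $s^iD$ is at distance more than $i$ from the complement of $D$, and $\bigcup_{i\ge0}s^{-i}D=G$.

Let $W\inc D$ represent the finite set $E_n\setminus E_m$. The map $Bx\mapsto Bsx$ is a bijection from $E_n$ to $E_m$, and its iterated images have empty intersection. So each point of $E_n$ is uniquely of the form $Hs^iw$, and $D=\bigcup_{i\ge0}Bs^iW$. Rules exist because $swx\in D$. We have $G=\gp{B,s}W$, so $\gp{B,s}$ has finite index. No positive power of $s$ lies in $B$, so the quotient of $\gp{B,s}$ by $\bigcup B^{(i)}$ is infinite cyclic. This provides $\chi$.
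\end{proof}

\begin{prop}\label{model}
Given generators of $H$, one can compute finitely many tubes for $H$ and a number $\rho$ such that the union $C\inc G$ of $H$ and of all the cosets $Hs^iw$ is $\rho$-quasiconvex. One can decide whether a given element belongs to $H$, and whether $H$ has finite index.
\end{prop}

\begin{proof}
Consider labeled graphs $\Delta$ of the following kind. Take finitely many tubes. Let $\Delta_0$ consist of a base vertex $*$ and, for each tube, of formal symbols $(i,w)$ with $i\ge0$, $w\in W$. Put in the edges prescribed by the rules at levels $i\ge1$. Add finitely many other vertices, each marked by an element of $G$, and finitely many other edges. We require that the obvious map to $H\backslash G$ be a morphism of labeled graphs $\Delta\to\Sigma$. These finite data can be recursively enumerated, since membership in a finitely generated subgroup and finiteness of index can be verified when they hold.

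Call $\Delta$, together with an integer $q\ge\delta$, a \emph{model} if the following conditions hold with $\rho=100q$.
\begin{enumerate}[(a)]
\item $\Delta$ is folded. Every word of length $\le10\rho$ can be read from every $z\in\Delta_0$, and gives a closed path if it is trivial in $G$. Thus $zg$ is well defined for $|g|\le5\rho$.
\item The given generators of $H$ have length $\le q$ and fix $*$. For each tube, the elements $w$ and $w\m sw$ have length $\le q$, and $*w=(0,w)$, $(i,w)w\m sw=(i+1,w)$.
\item A path with endpoints in $\Delta_0$, labeled by a geodesic word of length $\le2\rho$, stays within distance $q$ of $\Delta_0$.
\end{enumerate}
Since $\Delta$ is periodic beyond a known level, these conditions are decidable.

Models exist. For the tubes of Proposition \ref{tubes}, the set $C$ is quasiconvex. Indeed, an excursion of a geodesic outside $C$ has its endpoints boundedly close to $H$, so its projection stays close to $Q$, hence to $\Delta_0$. Take $q$ large, and let $\Delta$ be the $10\rho$-neighborhood of $\Delta_0$ in $\Sigma$. We can therefore find a model by enumeration.

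Now take any model. Let $x,y\in G$ represent the images of $z,z'\in\Delta_0$, and let $\gamma$ be a geodesic from $x$ to $y$. We show that $\gamma$ lies within $\rho$ of $C$, and that its label reads a path from $z$ to $z'$ in $\Delta$.

A \emph{chain} is a sequence $(z_i,x_i)\in\Delta_0\times G$ from $(z,x)$ to $(z',y)$, with $d(x_{i-1},x_i)\le\rho$ and $z_i=z_{i-1}(x_{i-1}\m x_i)$. Chains exist by (b), and all $x_i$ lie in $C$. Choose a chain minimizing $M=\max d(x_i,\gamma)$, and then the number of indices where the maximum is attained.

Suppose that $d(x_i,\gamma)=M>3q$. If $d(x_{i-1},x_{i+1})\le\rho$, we may delete the $i$-th term. Otherwise cut $[x_{i-1},x_{i+1}]$ into three pieces of length between $30q$ and $70q$. Quadrilaterals are $2\delta$-slim, so the two cutting points are within $\max(2q,M-26q)$ of $\gamma$. By (c) we may move them by at most $q$ so as to get two terms which can replace the $i$-th one. Both are at distance less than $M$ from $\gamma$. In either case we contradict minimality, so $M\le3q$.

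Choose vertices $y_i\in\gamma$ within $3q$ of $x_i$, the first and last being $x$ and $y$. The subsegments $[y_{i-1},y_i]$ cover $\gamma$, so $\gamma$ lies within $\rho$ of $C$. By (a), their labels read paths between the successive vertices $z_i(x_i\m y_i)$. We concatenate these paths and remove backtracking to get the required path.

Thus $C$ is $\rho$-quasiconvex. A geodesic word represents an element of $H$ if and only if it reads a loop at $*$. Taking $x=y$ shows that $\Delta_0$ injects into $\Sigma$, so $H$ has infinite index if there is a tube. If there is none, $H$ is quasiconvex and its index is computable \cite[Proposition 2.1]{KW2}.
\end{proof}

\section{Computability}\label{comput}

A \emph{state} $(H_1,\dots,H_m;r)$ is a list of non-trivial finitely generated subgroups, together with an integer $r\ge0$. It is \emph{good} if $G$ may be generated by one conjugate of each $H_j$ and $r$ further elements. A good state remains good if one enlarges or conjugates an $H_j$.

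\begin{thm}\label{good}
If $\phi$ is fully irreducible and atoroidal, one can decide whether a state is good.
\end{thm}

This implies Theorem \ref{main}. The rank of $G$ is the least $r$ such that $(\ ;r)$ is good, and the least number of orbits generating $F$ is the least $r$ such that $(\gp t;r)$ is good.

We first treat subgroups containing the whole kernel of a virtual character, in the spirit of \cite[Section 5]{KW2}. We have to allow a parameter.

\begin{lem}\label{term}
Let $V$ be a normal subgroup of finite index in $G$, and let $K$ be the kernel of a non-zero homomorphism $\chi:V\to\Z$. Let $s\in V$ and $c\in G$. Suppose that $L_i=\gp{H_1,s^ic}$ contains $K$ for all $i>e$. Given these data, one can decide whether $(L_i,H_2,\dots,H_m;r)$ is good for some $i>e$.
\end{lem}

\begin{proof}
In the definition of goodness we may leave $L_i$ unconjugated. First suppose that $K$ is not normal in $G$. Its normal closure $V_1$ has finite index in $V$, and can be computed in the abelianization of $V$. A subgroup which contains $K$ and maps onto $G/V_1$ maps onto $G/V$. So it contains all conjugates of $K$, and equals $G$. We may therefore work in the finite group $G/V_1$.

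If $K$ is normal, we work in $G/K$. Let $z$ generate the infinite cyclic normal subgroup $V/K$. The unknowns are $i$, the $m-1$ conjugators, and the $r$ further elements. Write the unknown elements as $z^{n_l}y_l$, with $y_l$ in a fixed transversal, and treat each choice of the $y_l$ separately. This choice determines the images of all generators in $G/V$, and we discard it unless they generate $G/V$.

Schreier's method then gives generators $z^{f_1},\dots,z^{f_k}$ for the intersection with $\gp z$ of the group generated, where the $f_j$ are explicit affine functions of $i$ and the $n_l$. We must decide whether there are integers $i>e$, $n_l$, $u_j$ such that $f_j$ divides $u_j$ and $\sum u_j=1$. This is possible because the existential theory of the integers with addition, order and divisibility is decidable \cite{Lip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{good}]
We argue by induction on $2r+m$. The state $(\ ;0)$ is not good, and $(H_1;0)$ is handled by Proposition \ref{model}. For any other state, compute tubes and a quasiconvex set $C_j$ for each $H_j$. Recall that $G$ is freely indecomposable and not cyclic. By Theorem \ref{kw} and Lemma \ref{near}, we can compute $\kappa'$ such that the state is good if and only if one of the following operations produces a good state, after renumbering the $H_j$:
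\begin{enumerate}[(I)]
\item replace $H_1,H_2$ by $L=\gp{H_1,gH_2g\m}$, where $d(C_1,gC_2)\le\kappa'$;
\item replace $H_1$ by $L=\gp{H_1,g}$ and $r$ by $r-1$, where $d(C_1,gC_1)\le\kappa'$;
\item add $\gp g$ to the list (unless $g=1$) and replace $r$ by $r-1$, where $|g|\le\kappa'$.
\end{enumerate}
The ``if'' direction holds for arbitrary $g$. Each operation decreases $2r+m$, and (III) has finitely many instances. We must deal with the infinitely many instances of (I) and (II). In case (II) we write $H_2=H_1$.

The group $L$ only depends on the double coset $H_1gH_2$. So we may assume $g=s_1^ics_2^{-j}$, with $i,j\ge0$ and $c$ in a computable finite set. Here $s_1,s_2$ come from tubes of $H_1,H_2$, and either power may be absent. We shall use the following remark: replacing $g$ by an element of $Lg$ replaces $L$ by a subgroup.

Choose a normal subgroup $V$ of finite index in $G$, contained in $\gp{B,s}$ for every tube. Replace each $B$ by $B\cap V$, each $s$ by a positive power lying in $V$, and each $\chi$ by its restriction to $V$. Passing to powers only enlarges the finite set of elements $c$. We still have $K=\ker\chi=\bigcup B^{(i)}$, and $\chi(s)>0$.

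The finite group $G/V$ acts on $Hom(V,\Z)$, so $u\chi$ is proportional to $\chi$ only if $u\chi=\pm\chi$. A subgroup of $V$ strictly containing $K$ has finite index. The case distinctions below are decided by linear algebra, and the integers $e\ge0$, $p\ge1$ are found by enumeration once we know that they exist.

\smallskip
\emph{Step 1: reversible tubes.} Suppose that $u\chi=-\chi$ for some tube and some $u\in G$. Then $us\m u\m=sk$ with $k\in K$. Choose $e$ such that $B^{(e)}$ contains $k$ and $uBu\m$. Conjugation by $sk$ maps $B^{(e)}$ into itself, so
$$uB^{(i)}u\m=(sk)^i\,uBu\m(sk)^{-i}\inc B^{(e)}$$
for all $i\ge0$. Hence $K=B^{(e)}$, and $K=B$. Thus one of the $H_j$ contains $K$. Lemma \ref{term}, with $s=c=1$, decides whether the original state is good. From now on we assume that $u\chi$ is never $-\chi$.

\smallskip
\emph{Step 2: from two parameters to one.} Fix $c$, and write $\bar s_2,\bar B_2,\bar K_2$ for the conjugates of $s_2,B_2,K_2$ by $c$. Let $L_{i,j}$ be the group associated to $g_{i,j}=s_1^i\bar s_2^{-j}c$. It contains $B_1$ and $g_{i,j}B_2g_{i,j}\m$, so
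$$L_{i,j}\supset s_1^i\gp{B_1^{(i)},\bar B_2^{(j)}}s_1^{-i}.$$

If $K_1\ne\bar K_2$, these two groups generate a subgroup of finite index. So $\gp{B_1^{(e)},\bar B_2^{(e)}}$ contains $s_1^p$ for some $e,p$. For $i,j\ge e$ we get $s_1^p\in L_{i,j}$, and $L_{i+p,j}\inc L_{i,j}$ by the remark. It therefore suffices to consider pairs with $i<e+p$ or $j<e$.

If $K_1=\bar K_2$, we pass to powers so that $k=s_1\bar s_2^{-\varepsilon}\in K_1$ for some $\varepsilon=\pm1$. For $i$ at least some $e$ we have $s_1^iks_1^{-i}\in B_1$. Then
$$g_{i+1,j+\varepsilon}=(s_1^iks_1^{-i})\,g_{i,j}\in H_1g_{i,j},$$
so $L_{i+1,j+\varepsilon}=L_{i,j}$. It suffices to consider pairs with $i\le e$ or $j=0$.

Exchanging $H_1$ and $H_2$ and inverting $g$ if needed, we are left with finitely many single elements $g$ and finitely many families $g=s^ic$, where $(B,s)$ comes from a tube of $H_1$. Fix such a family, call the associated groups $L_i$, and put $U=cH_2c\m$. Then
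$$L_i\supset s^i\gp{B^{(i)},U}s^{-i}.$$

\smallskip
\emph{Step 3: families of type (I).} We claim that $s^pUs^{-p}\inc\gp{K,U}$ for some $p$. If $U$ fixes $\chi$, then $sus\m u\m\in K$ for all $u\in U$, and $p=1$ works. If some $u\in U$ does not fix $\chi$, then $u\chi$ is not proportional to $\chi$, by Step 1. So $\gp{K,uKu\m}$ contains a power of $s$, and the claim again holds.

Since $U$ is finitely generated, $s^pUs^{-p}\inc\gp{B^{(e)},U}$ for some $e$. Hence $L_{i+p}\inc L_i$ for $i\ge e$. It suffices to test the values $i<e+p$, which we do by induction.

\smallskip
\emph{Step 4: families of type (II).} Suppose that $c\chi\ne\chi$. Then $\chi$ does not vanish on $cKc\m$. This group is a union of $V$-conjugates of $cBc\m$, so $\chi$ does not vanish on $cBc\m\inc U$. Hence $s^p\in\gp{B^{(e)},U}$ for some $e,p$. As before $L_{i+p}\inc L_i$ for $i\ge e$, and we conclude by induction.

Finally suppose that $c\chi=\chi$. Write $csc\m=ks$ with $k\in K$, and choose $e$ such that $B^{(e)}$ contains $k$ and $cBc\m$. For $n\ge0$ we have
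$$cB^{(n)}c\m=(ks)^{-n}\,cBc\m(ks)^n\inc B^{(n+e)}.$$
If $i>e$, it follows that $g=s^ic$ conjugates $B^{(n)}$ into $B^{(n-1)}$. Since $L_i$ contains $g$ and $B^{(0)}$, it contains $K$. The values $i>e$ are therefore handled by Lemma \ref{term}, and the others by induction.
\end{proof}

\section{Generating pairs}\label{pairs}

We now only assume that $\phi$ is atoroidal.

\begin{prop}\label{free}
Given $x,y\in G$, one can decide whether $H=\gp{x,y}$ is free of rank 2. If it is not, $H\cap F$ is finitely generated and one can compute generators for it.
\end{prop}

\begin{proof}[Proof of Theorem \ref{two} and Corollary \ref{powers} from the proposition]
View $G_n$ as the normal subgroup $\gp{F,t^n}$ of $G$. The proposition lets us decide whether a given pair generates some $G_n$, and find this $n$. Applying this to $(a,t)$ gives Assertion 1 of the theorem.

Let $(x,y)$ generate a non-free group. We show that, up to Nielsen equivalence and conjugation, it belongs to a computable finite list (compare \cite{De}). Apply Theorem \ref{kw} to $(\ ;x,y)$. Only (III) is possible, so we may assume that $x\ne1$ has bounded length. By Lemma \ref{near}, $\X(\gp x)$ lies in a computable neighborhood of $\gp x$.

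Now apply the theorem to $(\gp x;y)$. The moves are Nielsen moves, and we conjugate the pair so as to keep $x$ unchanged. In case (II), the double coset $\gp xy\gp x$ contains an element of bounded length and we are done. In case (III) we have $y=gy_0g\m$ with $y_0\neq1$ of bounded length, and we apply the theorem to $(\gp x,\gp y;\ )$. This lets us assume that $\gp xg\gp{y_0}$ contains an element of bounded length. Conjugating by a power of $x$ then bounds the length of $y$.

Testing every pair in the list gives Assertion 3 and the corollary, since conjugate generating pairs of $G$ are Nielsen equivalent. For Assertion 2, run the argument of the previous paragraph with $x=t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{free}]
The case $H\inc F$ is clear. Otherwise Nielsen moves lead to a pair $(a,h)$ with $a\in F$ and $h\notin F$, and $N=H\cap F$ is generated by the elements $a_i=h^iah^{-i}$. By \cite{ABKV}, $H$ is either free or conjugate to a sub-mapping torus with finitely generated base. So either $N$ is finitely generated, or $H$ is free on $a,h$ and $N$ is free on the $a_i$.

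We run three procedures in parallel. The first looks for $n$ such that $h$ normalizes $\gp{a_{-n},\dots,a_n}$. It stops if and only if $N$ is finitely generated, and then computes $N$. The second stops if $H$ is quasiconvex and free on $a,h$; it uses the partial algorithm which detects quasiconvexity and computes a presentation (\cite{Ka1}, see \cite[Proposition 2.1]{KW2}). The third looks for the following data.

\begin{enumerate}[(a)]
\item An atom $A$ and a decomposition of $F$ as in Lemma \ref{atom}. We realize it by a finite graph $\Gamma$ with disjoint connected subgraphs $\Gamma_i$ representing the $A_i$, and a base vertex in $\Gamma_1$.
\item A finitely generated $J\inc H\cap G_A$, of infinite index in $G_A$, such that $J\not\inc F$ and $M=J\cap F\ne1$.
\item A connected based graph $Y$ immersed in $\Gamma$, consisting of finitely many disjoint connected coverings $Y_1,\dots,Y_p$ of graphs $\Gamma_i$, and finitely many other vertices and edges. We require that the base vertex lie in $Y_1$, that $\pi_1Y_1=M$, and that each $Y_j$ represent a conjugate $g_jMg_j\m\inc\pi_1Y$ with $g_j\in G$. So $\pi_1Y$ is generated by these conjugates and a finite set $S$.
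\item A verification that $\pi_1Y$ contains $a$ and $h^{\pm1}Sh^{\mp1}$, and that each $h^{\pm1}g_j$ lies in some $(\pi_1Y)g_{j'}J$.
\end{enumerate}

This search is effective. Full irreducibility is decidable \cite{Ka2}, so we can enumerate the data in (a). Proposition \ref{model}, applied to $G_A$, lets us check the index in (b) and decide membership in $M$. The coverings $Y_j$ are therefore computable graphs, and we can check that $Y$ is immersed. The memberships in (d) can be verified when they hold.

Suppose that such data are found. By (F3) in $G_A$, the group $M$ is not finitely generated. By (d), $h$ normalizes $\pi_1Y$, so $M\inc N\inc\pi_1Y$. Since $Y_1$ covers $\Gamma_1$ and $Y$ is immersed, $\pi_1Y\cap A=M$. Thus $N\cap A=M$, and $N$ is not finitely generated by Howson's theorem. So $H$ is free of rank 2.

It remains to show that the data exist when $H$ is free on $a,h$ and not quasiconvex. By Theorem \ref{narrow}, $H\backslash G$ contains an infinite $G_A$-narrow set for some atom $A$. The sets $\Omega_n$ are then F\o lner sets for the action of $G_A$ on $H\backslash G$. As $G_A$ is not amenable, some point stabilizer is not amenable. Conjugating $A$, we may assume that $J=H\cap G_A$ is not cyclic. In particular $M=J\cap F=N\cap A$ is non-trivial.

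Let $\hat\Gamma$ be the covering of $\Gamma$ associated to $N$. Let the $Y_j$ be the components of the preimage of $\bigcup\Gamma_i$ which are not simply connected. They correspond to the $N$-conjugacy classes of those $G$-conjugates of $A$ which meet $N$ non-trivially, so they are permuted by $h$. Thus $\bigoplus_jH_1(Y_j;\Q)$ is a non-zero submodule of
$$H_1(N;\Q)\simeq\Q[h^{\pm1}].$$
This isomorphism is where we use that $H$ has only two generators. Two non-zero submodules of $\Q[h^{\pm1}]$ always intersect non-trivially, so the $Y_j$ form a single orbit.

The stabilizer in $H$ of the class of $A$ is $NJ$. If $J$ were contained in $F$, our submodule would be free of rank $rk(J)\ge2$, which is impossible. So $J\not\inc F$, and the number $p=[H:NJ]$ of graphs $Y_j$ is finite.

Next, $H_1(M;\Q)$ is a $\Q[h^{\pm p}]$-submodule of $\Q[h^{\pm1}]$, so it is finitely generated. Hence $H_1(J;\Q)$ has finite dimension, and $J$ is finitely generated because it is free. It has infinite index in $G_A$, which is not virtually free.

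Finally, a non-zero submodule of $\Q[h^{\pm1}]$ has finite codimension. Adding finitely many edges to $\bigcup Y_j$ therefore gives a connected subgraph $Y\inc\hat\Gamma$ carrying all of $H_1(N;\Q)$, and then $\pi_1Y=N$. Since the $Y_j$ form one orbit, we may choose $g_j\in H$, and $H=\bigcup_jNg_jJ$. So (d) holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABKV} N. Andrew, E.A. Bering IV, I. Kapovich, S. Vidussi, On two-generator subgroups of mapping torus groups, with an appendix by P. Shalen, arXiv:2405.08985.
\bibitem{BMS} G. Baumslag, C.F. Miller III, H. Short, Unsolvable problems about small cancellation and word hyperbolic groups, Bull. London Math. Soc. 26 (1994), 97--101.
\bibitem{BFH} M. Bestvina, M. Feighn, M. Handel, Laminations, trees, and irreducible automorphisms of free groups, Geom. Funct. Anal. 7 (1997), 215--244.
\bibitem{Br} P. Brinkmann, Hyperbolic automorphisms of free groups, Geom. Funct. Anal. 10 (2000), 1071--1089.
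\bibitem{Co} D. Cooper, Automorphisms of free groups have finitely generated fixed point sets, J. Algebra 111 (1987), 453--456.
\bibitem{De} T. Delzant, Sous-groupes \`a deux g\'en\'erateurs des groupes hyperboliques, in Group theory from a geometrical viewpoint (Trieste, 1990), World Scientific, 1991.
\bibitem{DT} S. Dowdall, S.J. Taylor, Rank and Nielsen equivalence in hyperbolic extensions, arXiv:1706.02368.
\bibitem{FH} M. Feighn, M. Handel, Mapping tori of free group automorphisms are coherent, Ann. of Math. 149 (1999), 1061--1077.
\bibitem{GL} V. Guirardel, G. Levitt, Splittings and automorphisms of relatively hyperbolic groups, Groups Geom. Dyn. 9 (2015), 599--663.
\bibitem{Ka1} I. Kapovich, Detecting quasiconvexity: algorithmic aspects, in Geometric and computational perspectives on infinite groups, DIMACS Series 25, AMS, 1996.
\bibitem{Ka2} I. Kapovich, Algorithmic detectability of iwip automorphisms, Bull. London Math. Soc. 46 (2014), 279--290.
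\bibitem{KL} I. Kapovich, M. Lustig, Cannon-Thurston fibers for iwip automorphisms of $F_N$, J. London Math. Soc. 91 (2015), 203--224.
\bibitem{KW1} I. Kapovich, R. Weidmann, Freely indecomposable groups acting on hyperbolic spaces, Internat. J. Algebra Comput. 14 (2004), 115--171.
\bibitem{KW2} I. Kapovich, R. Weidmann, Kleinian groups and the rank problem, Geom. Topol. 9 (2005), 375--402.
\bibitem{Le} G. Levitt, Generalized Baumslag-Solitar groups: rank and finite index subgroups, Ann. Inst. Fourier 65 (2015), 725--762.
\bibitem{LM} G. Levitt, V. Metaftsis, Rank of mapping tori and companion matrices, Enseign. Math. 58 (2012), 189--203.
\bibitem{Li} M. Linton, The geometry of subgroups of mapping tori of free groups, arXiv:2510.03145.
\bibitem{Lip} L. Lipshitz, The Diophantine problem for addition and divisibility, Trans. Amer. Math. Soc. 235 (1978), 271--283.
\bibitem{Mi1} M. Mitra, Cannon-Thurston maps for hyperbolic group extensions, Topology 37 (1998), 527--538.
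\bibitem{Mi2} M. Mitra, On a theorem of Scott and Swarup, Proc. Amer. Math. Soc. 127 (1999), 1625--1631; see also arXiv:1209.4165.
\bibitem{Ri} I. Rivin, Zariski density and genericity, Int. Math. Res. Not. (2010), 3649--3657.
\bibitem{So} J. Souto, The rank of the fundamental group of certain hyperbolic 3-manifolds fibering over the circle, in The Zieschang Gedenkschrift, Geom. Topol. Monogr. 14, 2008.

\end{thebibliography}
\end{document}
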